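\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amssymb,amsmath}
\title{Classification of finite-dimensional simple anti-Jordan pairs\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\F{\mathbb{F}}\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}\def\p{\mathfrak{p}}\def\m{\mathfrak{m}}\def\n{\mathfrak{n}}
\def\q{\mathfrak{q}}\def\s{\mathfrak{s}}\def\h{\mathfrak{h}}
\def\D{\mathcal{D}}\def\E{\mathcal{E}}\def\L{\mathcal{L}}\def\B{\mathcal{B}}
\def\P{\mathcal{P}}\def\N{\mathcal{N}}
\def\ad{\mathrm{ad}\,}\def\dv{\mathrm{div}\,}\def\gr{\mathrm{gr}}
\def\End{\mathrm{End}\,}\def\Hom{\mathrm{Hom}}\def\Der{\mathrm{Der}\,}
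\def\pf{\noindent{\bf Proof.} }\def\bx{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Faulkner and Ferrar classified the finite-dimensional simple anti-Jordan pairs in characteristic $0$. We classify them over an algebraically closed field of characteristic $p>7$. Besides the three classical series there are five families, built on divided power algebras. The proof uses the correspondence between these pairs and Lie superalgebras with a consistent short $\Z$-grading. As a consequence we obtain all finite-dimensional simple Lie superalgebras of characteristic $p>7$ whose odd part is a decomposable module over the even part.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The finite-dimensional simple Lie algebras over an algebraically closed field of characteristic $p>3$ are known (see \cite{PS}, \cite{St}). For Lie superalgebras the classification is conjectural \cite{Le}. The published results concern special classes, such as the superalgebras with a Cartan matrix \cite{BGL} or certain algebraic supergroups \cite{BZ}.

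Recall that an {\em anti-Jordan pair} \cite{FF} consists of two vector spaces $V$, $W$ and two trilinear products $V\times W\times V\to V$ and $W\times V\times W\to W$. Both products are subject to the axioms
\begin{gather}
\{x,y,z\}=-\{z,y,x\},\label{ax1}\\
\{x,y,\{z,w,u\}\}=\{\{x,y,z\},w,u\}+\{z,\{y,x,w\},u\}+\{z,w,\{x,y,u\}\}.\label{ax2}
\end{gather}
An $N=6$ $3$-algebra is an anti-Jordan pair with $V=W$ whose two products differ by a sign.

In characteristic $0$ there are three series of finite-dimensional simple anti-Jordan pairs \cite{FF}. They correspond to the Lie superalgebras $psl(k,l)$, $P(k)$ and $osp(2,2k)$ of \cite{K}. Cantarini and Kac \cite{CK} classified the linearly compact simple $N=6$ $3$-algebras over $\mathbb C$. Following Palmkvist \cite{Pa}, they attach to a $3$-algebra a Lie superalgebra
$$L=L_{-1}\oplus L_0\oplus L_1$$
with a consistent $\Z$-grading, and then use the known list of simple Lie superalgebras. In characteristic $p$ the closest result is the classification by Mart\'inez and Zelmanov \cite{MZ} of simple unital Jordan superalgebras. It depends on the even part of the superalgebra, whereas an anti-Jordan pair is a purely odd Jordan superpair. As far as we know, the classification of simple anti-Jordan pairs has been open in every positive characteristic.

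The goal of the present paper is to obtain this classification for $p>7$. We start from the same superalgebra $L$, with $L_{-1}=\Pi V$ and $L_1=\Pi W$. There is now no list in which to look $L$ up. Instead, we use the shortness of the grading to produce a cubic identity on $V$, whose leading term is a $3\times3$ determinant. This identity shows that the bracket $V\times W\to L_0$, composed with the linear functions that matter, has rank at most $2$.

The proof then splits into two cases. If $L_0$ normalizes a non-trivial commutative algebra of operators on $V$ or $W$, the pair consists of first order brackets, and the rank bound determines them. Otherwise $L_0$ is close to a simple Lie algebra, and we apply the classification of the latter. In the first case we use ideas of Kirillov \cite{Ki} and Grabowski \cite{G} on brackets of first order. For classical $L_0$ we use the device, taken from \cite{K}, of bracketing a highest with a lowest weight vector.

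The resulting classification is Theorem \ref{main}, and its proof occupies Sections 2--5. In Section 6 we deduce the statement on Lie superalgebras.

The base field $\F$ is algebraically closed of characteristic $p>7$. All pairs and Lie superalgebras are finite-dimensional.

\section{Examples of anti-Jordan pairs}

Suppose that a Lie algebra acts on $V$ and $W$, and that $D$ is an equivariant bilinear map from $V\times W$ to this Lie algebra, such that
\begin{equation}\label{DD}
D(x,y)x=0,\qquad D(x,y)y=0\qquad(x\in V,\ y\in W).
\end{equation}
Then $\{x,y,z\}=D(x,y)z$ and $\{y,x,w\}=D(x,y)w$ define an anti-Jordan pair. Every pair arises in this way.

\begin{example}\label{excl}\em
The pair $M(k,l)$, $kl\geq2$, consists of the spaces of $k\times l$ and $l\times k$ matrices, with $\{x,y,z\}=xyz-zyx$. The symmetric and the skew-symmetric $k\times k$ matrices, $k\geq3$, form a subpair $Sym(k)$ of $M(k,k)$. Finally, $Sp(2k)$, $k\geq 2$, consists of two copies of a symplectic space of dimension $2k$, with
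$$\{x,y,z\}=\langle x,y\rangle z+\langle x,z\rangle y+\langle y,z\rangle x.$$
\end{example}

Let $A=\mathcal O(m;n)$, $n=(n_1,\dots,n_m)$, be the divided power algebra of dimension $p^{|n|}$. Let $\D=\sum_iA\partial_i$ be its Witt algebra and $(\Omega^\bullet,d)$ its de Rham complex, and put $dx=dx_1\wedge\dots\wedge dx_m$. We write $\m$ for the maximal ideal of $A$, and $f(0)$ for the class of $f$ modulo $\m$. A {\em line bundle} is a free $A$-module of rank $1$. In a trivialization, a flat connection on it has the form $\nabla=d+\kappa$, where $\kappa$ is a closed $1$-form. A {\em first order operator} on $A$ is an operator $X+\phi$ with $X\in\D$, $\phi\in A$.

\begin{example}\label{exW}\em
Let $V=A$ and $W=\D$. Let $X+\phi$ act on $W$ by $y\mapsto[X,y]-\phi y$, and put
\begin{equation}\label{witt}
D(f,y)=fy-y(f).
\end{equation}
We denote this pair by $W(m|1)$.

Let $m\geq2$, $\nabla=d+\kappa$, and $\delta(X)=\dv X+\kappa(X)$. Call $y\in\D$ {\em exact} if $i_y dx\in\nabla\Omega^{m-2}$. Then $A$ and the space of exact fields form a subpair of $W(m|1)$, which we denote by $S(m|1;\kappa)$. In this subpair $D(f,y)=X-\delta(X)$ with $X=fy$, and this operator acts on $i_{w}dx$ as the Lie derivative $\nabla i_X+i_X\nabla$.
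\end{example}

\begin{example}\label{exP}\em
A {\em Jacobi structure} is a pair $\Lambda\in\bigwedge^2_A\D$, $\Gamma\in\D$, for which
\begin{equation}\label{jac}
[f,h]=\Lambda(df,dh)+f\Gamma(h)-h\Gamma(f)
\end{equation}
is a Lie bracket on $A$. Write $\Lambda(\alpha)=\Lambda(\alpha,\cdot)$. We call the structure {\em transitive} if $m\geq2$ and either $\Lambda$ is non-degenerate, or its image is a direct summand of $\D$ of corank $1$ complemented by $A\Gamma$. Given such a structure and $c\in\F$, take two copies of $A$ and put
\begin{align}
\{f,\psi,h\}&=\psi[f,h]+cf\Lambda(d\psi,dh)-ch\Lambda(d\psi,df),\label{P1}\\
\{\psi,f,\psi'\}&=cf\Lambda(d\psi,d\psi')+(\Lambda(df)+f\Gamma)(\psi d\psi'-\psi'd\psi).\label{P2}
\end{align}
On both copies $D(f,\psi)$ is a first order operator with the vector field
\begin{equation}\label{PX}
X=\psi\Lambda(df)+cf\Lambda(d\psi)+f\psi\Gamma .
\end{equation}

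For $c=1$ this is an anti-Jordan pair, the one underlying the generalised Poisson example of \cite{CK}. Indeed, (\ref{P1}) equals $\psi^{-1}[\psi f,\psi h]$ for invertible $\psi$. This family of brackets is stable under multiplications and under the operators $[u,\cdot]$, hence under $D(f,\psi)$.

For $m=2$ we get a pair for every $c$. Here $\Lambda(\alpha,\beta)=\alpha\wedge\beta/\omega$ for a volume form $\omega$, and $\Gamma=\Lambda(\kappa)$ with $d\kappa=0$. If $c\neq1$, then $D(f,\psi)$ acts on the two copies of $A$ as
$$X+\frac{c\,\mathrm{div}_\omega X+\kappa(X)}{1-c}\qquad\mbox{and}\qquad X-\frac{\mathrm{div}_\omega X+\kappa(X)}{1-c},$$
and (\ref{PX}) is the standard invariant first order pairing between these two modules of twisted densities. If $c=2$, then, with $\nabla=d+\kappa$,
\begin{equation}\label{c2}
\{\psi,f,\psi'\}\,\omega=\nabla\big(f(\psi d\psi'-\psi'd\psi)\big).
\end{equation}

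Let $c=1$, or let $m=2$ and $c\neq0,\frac12$. We denote by $P(\Lambda,\Gamma;c)$ the pair $(A,A)$ if $c\neq2$, and its subpair $(A,\nabla\Omega^1/\omega)$ if $c=2$.
\end{example}

\begin{example}\label{exS12}\em
Let $m=1$, $\kappa\in A$, and let $V=W=A^2$ with the dot product. Put
\begin{equation}\label{S12}
\{x,y,z\}=(x\cdot y)z'-(z\cdot y)x'-(x\cdot y')z+(z\cdot y')x+\kappa\big((x\cdot y)z-(z\cdot y)x\big).
\end{equation}
Define the second product by the same formula with $-\kappa$ in place of $\kappa$. The operators $X\partial+M$ on $V$ with $\mathrm{tr}\,M=\kappa X-X'$ form a Lie algebra, and (\ref{S12}) is the only skew-symmetric bracket whose left multiplications lie in it and have $X=x\cdot y$. Hence $D$ is equivariant. We denote this pair by $S(1|2;\kappa)$.
\end{example}

\begin{example}\label{exSHO}\em
Let $m=3$. Let $\L_1,\L_2$ be line bundles with flat connections $\nabla$, and fix an isomorphism $\L_1\otimes\L_2\cong\bigwedge^3\D$. It identifies $\Omega^2\otimes\L_1\otimes\L_2$ with $\D$, and $\Omega^3\otimes\L_1\otimes\L_2\otimes\L_i$ with $\L_i$. Let $\L_i^0\subset\L_i$ be the subspace of exact $3$-forms. Put
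$$V=\nabla\L_1^0\subset\Omega^1\otimes\L_1,\qquad W=\nabla\L_2^0\subset\Omega^1\otimes\L_2,$$
and let $D(x,y)$ be the Lie derivative along the divergence free field $x\wedge y$. Thus $\{x,y,z\}=\nabla(x\wedge y\wedge z)$. We denote this pair by $SHO(3|3;\L_1,\L_2)$.
\end{example}

A pair is called {\em simple} if its products are not both zero and it has no non-trivial ideals. Our main result is the following.

\begin{theorem}\label{main}
Let $p>7$. Up to isomorphism and interchange of the two spaces, the finite-dimensional simple anti-Jordan pairs over $\F$ are exactly the following:

(a) classical: $M(k,l)$, $Sym(k)$, $Sp(2k)$;

(b) of Cartan type: $W(m|1)$, $S(m|1;\kappa)$, $P(\Lambda,\Gamma;c)$, $S(1|2;\kappa)$, $SHO(3|3;\L_1,\L_2)$, with arbitrary $n$.
\end{theorem}

\pf These pairs are simple by Proposition \ref{simple}. Conversely, take a simple pair. If one of its spaces is imprimitive (Definition \ref{defprim}), the pair is listed in (b) by Proposition \ref{imprim}. If both are primitive, Lemma \ref{reduction} leaves three possibilities. The first is $M(k,l)$. The other two are treated in Propositions \ref{classical} and \ref{cartan}.
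\bx

\section{The Lie superalgebra of a pair}

Given a pair $(V,W)$, let $\g\subset gl(V)\oplus gl(W)$ be the span of the operators $D(x,y)$. Put
$$L=L_{-1}\oplus L_0\oplus L_1=\Pi V\oplus\g\oplus\Pi W,\qquad[x,y]=D(x,y).$$
Axioms (\ref{ax1}) and (\ref{ax2}) say that $L$ is a Lie superalgebra (cf.\ \cite{FF}, \cite{Pa}, \cite{CK}).

\begin{proposition}\label{tkk}
The following are equivalent: the pair is simple; $L$ is simple; $V$ and $W$ are non-trivial irreducible $\g$-modules. In this case $\g$ acts faithfully on $V$ and on $W$.
\end{proposition}

\pf A submodule $V'\subset V$ generates the ideal $V'+[W,V']+[W,[W,V']]$ of $L$, whose odd part is an ideal of the pair. The same holds for $W$. So each of the first two conditions implies the third.

Assume the third, and let $\mathfrak k$ be the kernel of $\g$ on $W$. If $\mathfrak k\ne0$, then $\mathfrak kV=V$ and $\g=[\mathfrak kV,W]\subset\mathfrak k$, which is absurd. Thus $\g$ is faithful on $W$, and likewise on $V$. A non-zero ideal of $L$, or of the pair, now contains $V$ or $W$, and is therefore everything.
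\bx

From now on the pair is simple, except in Proposition \ref{simple}. By (\ref{DD}), each $\{\cdot,y,\cdot\}$ is a Lie bracket on $V$, and $x\mapsto D(x,y)$ is a homomorphism for it. The module $W$ embeds in the space of brackets on $V$, so these brackets determine the pair. For $\xi\in\g^*$ put $B_\xi(x,y)=\xi(D(x,y))$.

Let $J\subset S^3(\g)$ be the span of the determinants $\det\big(D(x_i,y_j)\big)_{i,j=1}^3$. It is a $\g$-submodule, and its set of zeros is
$$\mathcal X=\{\xi\in\g^*\ |\ \mathrm{rank}\,B_\xi\leq2\}.$$
Let $U_k(\g)$ be the standard filtration of the enveloping algebra. The next lemma is an odd analogue of Capelli's identity.

\begin{lemma}\label{capelli}
Every $F\in J$ is the symbol of an element $q_F\in U_3(\g)$ that annihilates $V$. The same is true for $W$ and for the dual modules.
\end{lemma}

\pf The element $x_1x_2x_3y_1y_2y_3\in U(L)$ annihilates $L_{-1}$, because $L_2=0$. Move the $x_i$ to the right. Modulo $U(L)L_{-1}$, which also annihilates $L_{-1}$, we obtain an element of $U_3(\g)$. Its cubic terms arise by bracketing each $x_i$ with one $y_j$. As all six elements are odd, these terms add up to $\pm\det(D(x_i,y_j))$. For the dual modules apply the antipode.
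\bx

\begin{definition}\label{defprim}
The module $V$ is imprimitive if $\End V$ contains a commutative unital subalgebra $A\neq\F$ with $[\g,A]\subset A$. Otherwise it is primitive.
\end{definition}

Such an $A$ is local, and has no non-trivial invariant ideals, since $V$ is irreducible.

We recall some standard facts \cite{Bl}, \cite{Ku}, \cite{Sk}, \cite{St}. Let $\rho$ be an action of $\g$ by derivations on a finite-dimensional commutative algebra $A\neq\F$ without non-trivial invariant ideals. Let $\hat\g$ be the $p$-envelope of $\g$ in $gl(V\oplus W\oplus A)$, so that $[\hat\g,\hat\g]\subset\g$. Let $\p\subset\g$ and $\hat\p\subset\hat\g$ be the stabilizers of the maximal ideal $\m$.
\begin{itemize}
\item[(A1)] $A$ is a truncated polynomial algebra, and $(A,A\rho(\g))$ is isomorphic to a pair $(\mathcal O(m;n),\D)$. We put $T=\g/\p=\D/\m\D$.
\item[(A2)] A finite-dimensional $A$-module $\E$ on which $\g$ acts with the Leibniz rule (a {\em bundle}) is free. Hence invariant $A$-submodules are direct summands, and a non-zero $\g$-submodule has non-zero image in the {\em fibre} $\E/\m\E$.
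\item[(A3)] The restricted $\hat\g$-module coinduced from a restricted $\hat\p$-module $E$ is a bundle with fibre $E$, and every bundle with a restricted action of $\hat\g$ is of this form. So $V$ embeds in the bundle coinduced from any non-zero $\hat\p$-quotient of $V$. A module coinduced from a proper restricted subalgebra is imprimitive.
\end{itemize}
Let $\E_{(k)}$ be the space of sections vanishing at $0$ to order $k$. A subspace $V\subset\E$ {\em has all $k$-jets} if $V+\E_{(k+1)}=\E$.

\section{Local forms of the product}

In this section $\g$ acts on $A$ as in (A1)--(A3). Let $\sigma:V\times W\to T$ be the map induced by $D$, and let $K_V$, $K_W$ be its kernels. We call the action {\em thin} if $\alpha\circ\sigma$ has rank at most $2$ for all $\alpha\in T^*$. Equivalently, the image of $J$ in $S^3(T)$ is zero. Evaluating $q_Fx$ at $0$ for $x\in V\cap\E_{(3)}$, we obtain from Lemma \ref{capelli}:
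\begin{equation}\label{thin}
\mbox{if $V$ is a submodule of a bundle and has all $3$-jets, then the action is thin.}
\end{equation}
We say that $\sigma$ is a {\em cross product} if the induced map $V/K_V\times W/K_W\to T$ is equivalent to $\F^3\times\F^3\to\bigwedge^2\F^3$.

\begin{lemma}\label{rankone}
Let $V$ be a submodule of a line bundle, identified with $A$, and let $V$ have all $3$-jets. Then one of the following holds.

(i) $W$ embeds in $\D$, and $D$ is given by (\ref{witt}).

(ii) $W$ embeds in a line bundle, identified with $A$, and the products are given by (\ref{P1}), (\ref{P2}) for a transitive Jacobi structure and some $c$, where $c=1$ unless $m=2$. Moreover $1\in W$, and the vectors $\Lambda(d\psi)(0)$ with $\psi\in W\cap\m$ span the image of $\Lambda(0)$.

(iii) $\sigma$ is a cross product.
\end{lemma}

\pf Choose $x_0,\dots,x_m\in V$ whose $1$-jets form a basis of $A\oplus\Omega^1$. For $y\in W$ there is a unique bracket $\beta_y$ of the form (\ref{jac}), with coefficients $(\Lambda_y,\Gamma_y)$, that agrees with $\{\cdot,y,\cdot\}$ on these elements. A first order operator is determined by its values on the $x_i$. Hence $D(x_i,y)=\beta_y(x_i,\cdot)$, and by skew-symmetry
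$$D(x,y)=\Lambda_y(dx)+x\Gamma_y-\Gamma_y(x)\qquad(x\in V).$$
As $V$ has all $2$-jets, $\beta_y$ is a Lie bracket on $A$. In terms of the Schouten bracket, with a suitable sign convention,
\begin{equation}\label{schouten}
[\Lambda_y,\Lambda_y]=2\,\Gamma_y\wedge\Lambda_y,\qquad[\Gamma_y,\Lambda_y]=0 .
\end{equation}

Let $\P=\{\Lambda_y(0)\}\subset\bigwedge^2T$. If $x$ has zero $1$-jet and Hessian $H$, then $D(x,y)\in\p$ acts on $T$ as $\pm\Lambda_y(0)H$, and it acts trivially on the fibre of the line bundle. So
\begin{equation}\label{LH}
\mbox{the operators $\Lambda H$, $\Lambda\in\P$, $H\in S^2T^*$, preserve $\P$.}
\end{equation}
If $\P=0$, then all $\Lambda_y$ vanish by (A2), and we have (i).

{\em Case $\dim\P\geq2$.} By (\ref{thin}), for each $\alpha\in T^*$,
\begin{equation}\label{rk}
\dim\{(\Lambda_y(\alpha),\,\alpha(\Gamma_y))(0)\ |\ y\in W\}\leq2 .
\end{equation}
Taking $H=\alpha^2$ in (\ref{LH}) gives $\Lambda(\alpha)\wedge\Lambda'(\alpha)\in\P$ for $\Lambda,\Lambda'\in\P$. Two non-proportional linear maps that are pointwise dependent have rank $1$, which is impossible for skew-symmetric maps. So $\P$ contains some $a\wedge b\neq0$. Put $R=\langle a,b\rangle$. By (\ref{LH}), $\P$ is stable under $sl(R)$ and $\Hom(T/R,R)$. Hence
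$$\P\cap(R\wedge T)=\F\,a\wedge b+R\wedge Q$$
for a subspace $Q\subset T/R$, and the image of $\P$ in $\bigwedge^2(T/R)$ lies in $\bigwedge^2Q$. Applying (\ref{rk}) with $\alpha|_R\neq0$ gives $\dim Q\leq1$. Therefore $\P=\bigwedge^2T_1$ with $\dim T_1=3$.

If $\alpha|_{T_1}\neq0$, the first components in (\ref{rk}) already span a plane. So $\Lambda_y(\alpha)(0)=0$ implies $\alpha(\Gamma_y)(0)=0$. Such $\alpha$ are dense in the kernel of $\Lambda_y(0)$, whence $\Gamma_y(0)$ lies in the image of $\Lambda_y(0)$. It follows that $T=T_1$ and that $\Gamma_y(0)$ is a linear function of $\Lambda_y(0)$. Under $\bigwedge^2T\cong T^*$ this function is skew-symmetric, so $\Gamma_y(0)=\Lambda_y(\theta)(0)$ for a fixed $\theta\in T^*$. Thus $\sigma(x,y)=\Lambda_y(dx+x\theta)(0)$, and we have (iii).

{\em Case $\dim\P=1$.} Now $\Lambda_y=\psi\Lambda$, where $(\Lambda,\Gamma)$ belongs to some $y_0\in W$. The map $y\mapsto\psi$ embeds $W$ in a line bundle, and $y_0\mapsto1$. The image $\D_1$ of $\Lambda$ is a direct summand of $\D$. The pair $(\psi\Lambda,\psi\Gamma+\Lambda(d\psi))$ satisfies (\ref{schouten}) for all $\psi\in A$. Polarize (\ref{schouten}) with $y_0$, both for this pair and for $\beta_y$, and subtract. For $\Delta=\Gamma_y-\psi\Gamma-\Lambda(d\psi)$ we get
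$$\Delta\wedge\Lambda=0,\qquad[\Delta,\Lambda]=0 .$$
So $\Delta\in\D_1$, and $\Delta=0$ if $\Lambda$ has rank at least $4$. Hence $\D=\D_1+A\Gamma$, and the structure is transitive. If $\D\neq\D_1$, then by (\ref{schouten}) the commutator $\D_1\times\D_1\to\D/\D_1$ is non-degenerate. Since $\Delta$ normalizes $\D_1$, it is again zero. Thus $\Delta=0$ unless $m=2$, and in all cases $\D_1$ generates $\D$.

The vectors $\Lambda(d\psi)(0)$, $\psi\in W\cap\m$, form a $\p$-submodule of the fibre of $\D_1$. This fibre is irreducible under the operators $\Lambda H$. Suppose that the submodule is zero. Then the equivariant map $(\psi,\psi')\mapsto\Lambda(\psi d\psi'-\psi'd\psi)$ vanishes at $0$, hence identically. So all $\psi$ are constant and $W=\F y_0$. By (\ref{DD}) this module is trivial, a contradiction. This proves the last claim of (ii).

Let $m=2$. Write $\Lambda(\alpha,\beta)=\alpha\wedge\beta/\omega$, $\Gamma=\Lambda(\kappa)$ and $\Gamma_y=\Lambda(\psi\kappa+\gamma_y)$. The second equation (\ref{schouten}) reads
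$$(\psi\kappa+\gamma_y)\wedge d\psi+\psi\,d(\psi\kappa+\gamma_y)=0 .$$
Applying it to $y_0$, to $y+y_0$ and to $y$ gives $d\kappa=0$, $d\gamma_y=0$ and $\gamma_y\wedge d\psi=0$. Choose two elements of $W$ whose differentials form a basis of $\Omega^1$. Polarizing the last equation with them gives $\gamma_y=c\,d\psi$ for all $y$, with a fixed $c\in A$. Finally $dc=0$, since the $\gamma_y$ are closed.

This proves (\ref{P1}). On $W$ the element $D(f,\psi)$ acts as the first order operator with vector field (\ref{PX}) that annihilates $\psi$. This gives (\ref{P2}) for invertible $\psi$, hence for all $\psi\in W$.
\bx

\begin{remark}\label{swap}\em
By (\ref{PX}), interchanging $V$ and $W$ in case (ii) replaces $c$ by $1/c$. For $c=0$ it leads to case (i).
\end{remark}

\begin{lemma}\label{cross}
If $\sigma$ is a cross product, then $(V,W)$ is a subpair of some $SHO(3|3;\L_1,\L_2)$, and $V$, $W$ span $\Omega^1\otimes\L_1$, $\Omega^1\otimes\L_2$ over $A$.
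\end{lemma}

\pf A derivation of the cross product acts on its two arguments by operators that differ by a scalar. So, as $\hat\p$-modules, $V/K_V$ and $W/K_W$ are twists of $T^*$ by characters whose product is $\bigwedge^3T$. By (A3), $V\subset\Omega^1\otimes\L_1$ and $W\subset\Omega^1\otimes\L_2$ for line bundles with $\L_1\otimes\L_2=\bigwedge^3\D$. The equality $\rho(D(x,y))=x\wedge y$ holds at $0$, hence everywhere.

Trivialize $\L_1$. Then $D(x,y)$ acts on $V$ as the Lie derivative along $X=x\wedge y$ plus a function $\lambda$. Since $i_Xx=0$, the relation $D(x,y)x=0$ becomes
$$i_Xdx+\lambda x=0 .$$
Choosing $y$ with $X(0)\neq0$, we get $x\wedge dx=0$ for $x(0)\neq0$, hence for all $x\in V$. Polarize this identity on a basis $x_1,x_2,x_3\in V$ of $\Omega^1$. We find a form $\kappa$ with $dx_i=-\kappa\wedge x_i$, and then $dx=-\kappa\wedge x$ for all $x\in V$. Consequently $d\kappa=0$ and $\lambda=\kappa(X)$.

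So $\g$ acts on $\L_1$ through the flat connection $\nabla=d+\kappa$, and $V$ consists of closed forms. The same holds for $\L_2$ and $W$. Now $V=\g V$ is spanned by the forms $\nabla(x\wedge y\wedge z)$. In particular each $x\in V$ equals $\nabla f$ for some $f$, and then $x\wedge y\wedge z=\nabla(fy\wedge z)\in\L_1^0$. Thus $V\subset\nabla\L_1^0$, and likewise $W\subset\nabla\L_2^0$.
\bx

\section{Imprimitive pairs}

Let $\int f$ be the top coefficient of $f\in A$. The form $\int fh$ is non-degenerate, and $\int\dv X=0$.

\begin{lemma}\label{image}
Let $M$ be a $\g$-submodule of a line bundle $A$ that contains the image of an operator $X+\phi$. If $X(0)\neq0$, then $M$ has all $1$-jets. If $X(0)=0$ and $\phi(0)\neq(\dv X)(0)$, then $M=A$.
\end{lemma}

\pf The first claim is clear. Every $h\in M^\perp$ satisfies $X(h)=(\phi-\dv X)h$, so in the second case $h(0)=0$. As $M^\perp$ is a submodule of the dual bundle, it is zero by (A2).
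\bx

\begin{proposition}\label{imprim}
If $V$ is imprimitive, then the pair is listed in Theorem \ref{main}(b).
\end{proposition}

\pf Let $A$ be as in Definition \ref{defprim}. Then $V$ is a bundle, of rank $r$ say, and the action is thin by (\ref{thin}).

{\em Rank $r=1$.} We go through the cases of Lemma \ref{rankone}, with $V=A$.

In case (i) we have $AW=\D$. If $\sum f_iy_i=0$, then $\sum D(af_i,y_i)=a\sum D(f_i,y_i)$ for all $a\in A$. So $\g\cap A$ is an invariant ideal of $A$. If it equals $A$, then $W$ is an $A$-module and the pair is $W(m|1)$. Otherwise
$$\g=\{X-\delta(X)\ |\ X\in\D\},\qquad\delta(aX)=a\delta(X)+X(a),\qquad\delta(W)=0 .$$
As $\g$ is a Lie algebra, $\delta=\dv+\kappa$ with $d\kappa=0$. We have $m\geq2$, since for $m=1$ the kernel of $\delta$ has dimension at most $1$. Finally $W=\g W$ corresponds to the span of the forms $\nabla(i_Xi_ydx)$, $X\in\D$, $y\in W$. This span is $\nabla\Omega^{m-2}$, so the pair is $S(m|1;\kappa)$.

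In case (ii) choose $\psi,\psi'\in W\cap\m$ with $\Lambda(d\psi,d\psi')(0)\neq0$. By (\ref{P2}), the map $f\mapsto\{\psi,f,\psi'\}$ is an operator $X+\phi$ with
$$X(0)=0,\qquad(\phi-\dv X)(0)=(c-2)\Lambda(d\psi,d\psi')(0).$$
So $W=A$ if $c\neq2$, by Lemma \ref{image}. If $c=2$, then $W=\g W=\nabla\Omega^1/\omega$ by (\ref{c2}). This gives $P(\Lambda,\Gamma;c)$ for $c\neq0,\frac12$. For $c=0$ or $\frac12$ the space $W=A$ is a line bundle, and interchanging $V$ and $W$ brings us to a case already treated (Remark \ref{swap}).

In case (iii) apply Lemma \ref{cross}. As $\dim V=\dim A$, we have $V=\nabla\L_1^0=\nabla\L_1$. So $W$ contains $\nabla(\nabla(fy\wedge w))$ for all $f\in\L_1$ and $y,w\in W$. Hence $W=\nabla\L_2^0$.

{\em Rank $r\geq2$.} Put $\sigma_y(x)=\rho(D(x,y))\in\D$. Expand $\{ax,y,bz\}$, for $a,b\in A$, in two ways, as in \cite{G}. This gives
$$(\sigma_y(ax)-a\sigma_y(x))(b)\,z=-(\sigma_y(bz)-b\sigma_y(z))(a)\,x .$$
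Since $r\geq2$, the map $\sigma_y$ is $A$-linear. Also
\begin{gather}
D(ax,y)z=aD(x,y)z-\sigma_y(z)(a)\,x,\label{leib}\\
\sigma_y(\{x,y,z\})=[\sigma_y(x),\sigma_y(z)].\label{anchor}
\end{gather}
Thus $W$ embeds in the bundle $\Hom_A(V,\D)$. Let $E$ be the fibre of $V$, and let $\B=\{\sigma_y(0)\}\subset\Hom(E,T)$. The maps in $\B$ have total image $T$. They have no common kernel, by (A2) and the irreducibility of $V$.

Suppose that $\dim\B=1$. Then $\sigma_y=\psi\sigma_{y_0}$, and $\sigma_{y_0}$ identifies $V$ with $\D$. By (\ref{anchor}), $D(x,y)-D(\psi x,y_0)$ is the multiplication by $x(\psi)$; this is clear for invertible $\psi$ and follows in general by linearity. Not all $\psi$ are constant, because $W$ is non-trivial. So $\g\cap A$ contains a non-zero ideal of $A$, and therefore a non-zero invariant one. Thus $A\subset\g$. Then $W$ is a line bundle, and we are back in rank $1$ after interchanging $V$ and $W$.

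Suppose that $\dim\B\geq2$. Let $a\in\m$, $\alpha=da(0)$ and $\beta=\sigma_y(0)$. By (\ref{leib}), $D(ax,y)\in\p$ acts on $E$ as $-x\otimes\alpha\beta$ and on $T$ as $-\beta x\otimes\alpha$. In particular $\p$ maps onto $gl(E)$, and
$$\beta'x\otimes\alpha\beta-\beta x\otimes\alpha\beta'\in\B\qquad(\beta,\beta'\in\B,\ x\in E,\ \alpha\in T^*).$$
If $m\geq r$, some non-zero $\beta\in\B$ is not surjective, and we take $\alpha\ne0$ with $\alpha\beta=0$. If $m<r$, we take $\beta\neq0$ and $x\neq0$ with $\beta x=0$. In both cases the last formula produces an element $u\otimes\varphi\in\B$ of rank $1$.

Now take this element as $\beta$, with $0\neq x\in\ker\varphi$ and $\alpha(u)\neq0$. We get an element of $\p$ that is zero on $T$ and is not scalar on $E$. So the kernel of $\p$ on $T$ induces at least $sl(E)$ on $E$. It follows that $\B=\Hom(E,T)$, and thinness gives $r=2$.

Let $y_1\in W$ have $\sigma_{y_1}(0)=0$, and let $j:T\to\Hom(E,T)$ be the derivative of $\sigma_{y_1}$ at $0$. Polarizing (\ref{anchor}) gives
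$$j(\beta x)z-j(\beta z)x\in\beta E\qquad\mbox{for all }\beta\in\B .$$
Taking $\beta$ of rank $1$, we see that $j(u)z\in\F u$ for all $u$ and $z$. Apply this to $y_1=D(\frac12b^2x,y)y'$, where $b\in\m$ and $db(0)=\alpha$. With $\beta=\sigma_y(0)$ and $\beta'=\sigma_{y'}(0)$, formula (\ref{leib}) gives
$$j(u)z=\alpha(u)\big(\alpha(\beta z)\,\beta'x-\alpha(\beta'z)\,\beta x\big).$$
The vector in parentheses can be any element of $T$. Hence $m=1$.

Identify $V$ with $A^2$, and $W$ with a subspace of $A^2$, so that $\sigma_y(x)=(x\cdot y)\partial$. The bracket $\{x,y,z\}$ differs from (\ref{S12}) with $\kappa=0$ by $\det(x,z)v_y$ for some $v_y\in A^2$. By (\ref{anchor}), $v_y\cdot y=0$. Polarizing this on two elements of $W$ that form a basis of $A^2$, we obtain (\ref{S12}) with a fixed $\kappa$.

It remains to prove $W=A^2$. Take $y_1,y_2\in W$ forming a basis of $A^2$, and let $x_i$ generate the kernel of $y_i$. Put $e_i(z)=(z\cdot y_i)x_i$. The operator $D(x_i,y_i)$ is $A$-linear and traceless, and it annihilates $x_i$; so it is a multiple of $e_i$. By (\ref{leib}), $\g$ contains $H_ie_i$, where $H_i$ is the image of an operator $\partial+\phi_i$ on $A$. Either $H_i=A$, or $H_i$ is the hyperplane $\ker\int$ multiplied by a unit. Hence the products $H_1H_2$ span $A$. Therefore $W\supset Ae_1e_2W+Ae_2e_1W=A^2$, and the pair is $S(1|2;\kappa)$.
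\bx

\begin{proposition}\label{simple}
The pairs listed in Theorem \ref{main} are simple.
\end{proposition}

\pf By Proposition \ref{tkk} it suffices to show that $V$ and $W$ are irreducible. This is clear for the classical pairs. For the others, let $V'\subset V$ and $W'\subset W$ be non-zero submodules. Both have non-zero image in the fibre. Note that $D(x,y)V\subset V'$ for $x\in V'$, $y\in W$.

For $W(m|1)$ we have $\g=\D\ltimes A$, and the claim follows from (A2).

For $S(m|1;\kappa)$ and $P(\Lambda,\Gamma;c)$, an element $x\in V'$ with $x(0)\neq0$ shows that $V'$ has all $1$-jets (Lemma \ref{image}). Now take $x\in V'\cap\m$, and in the second case take $\psi\in W\cap\m$. For the operator $D(x,y)$, respectively $D(x,\psi)$, we have $X(0)=0$, and $\phi-\dv X$ equals $-2y(x)$, respectively $(1-2c)\Lambda(d\psi,dx)$, at $0$. So $V'=A$. Similarly $W'$ spans the fibre, and in the second case it has all $1$-jets. The computations in rank $1$ above then give $W'=W$.

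For $S(1|2;\kappa)$, the last paragraph of the preceding proof shows that $V'$ and $W'$ are stable under $Ae_1e_2$ and $Ae_2e_1$. So they are $A$-submodules, and they are everything.

For $SHO(3|3;\L_1,\L_2)$, the algebra $\g$ is a non-zero ideal of the Lie algebra of exact fields, which is simple \cite[Chapter 6]{St}. So $\g$ consists of all exact fields, and $V'$ spans the fibre. The field $\nabla\eta$, $\eta\in\Omega^1\otimes\L_1\otimes\L_2$, maps $x\in V'$ to $\nabla(\nabla(\eta\wedge x))$. Hence $V'=V$, and likewise $W'=W$.
\bx

\section{Primitive pairs}

In this section both $V$ and $W$ are primitive. We put $Z=\g\cap\F\,\mathrm{id}_V$.

A simple Lie algebra $S$ over $\F$ is classical or of Cartan type \cite{PS}. We need the following facts about the second case \cite[Chapters 4, 6, 7]{St}.
\begin{itemize}
\item[(C1)] $S$ is a subalgebra of some $\D$, with $AS=\D$. It is of Witt, special ($m\geq3$), Hamiltonian or contact type, and the stabilizer of $\m$ in $S$ is a maximal subalgebra.
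\item[(C2)] The associated graded algebra of $S$ contains the graded simple algebra of the same type. A contact algebra may be assumed to be graded.
\item[(C3)] A special algebra consists of the exact fields for some $\nabla$. A Hamiltonian or contact algebra contains the fields whose generating functions lie in a subspace of $A$ of codimension at most $1$.
\item[(C4)] Every derivation of $S$ is induced by an element of $\D+\sum_{i}\sum_{0<j<n_i}\F\partial_i^{p^j}$.
\end{itemize}

\begin{lemma}\label{reduction}
Either the pair is some $M(k,l)$, or $\g$ has an ideal $I\supset Z$, irreducible on $V$ and $W$, such that $S=I/Z$ is simple and $\g/Z\subset\Der S$. In the latter case either $S$ is classical, or $S$ is of Cartan type and $\g/Z\subset\D$.
\end{lemma}

\pf Let $I\not\subset Z$ be an ideal, and let $C\subset\End V$ be the unital algebra it generates. All composition factors of the $I$-module $V$ are isomorphic. So the proper ideals of $C$ are nilpotent, and none of the non-zero ones is $\g$-invariant. By \cite{Bl}, $C$ is a matrix algebra over a commutative algebra, and the latter is $\F$ by primitivity. Thus $V=V_1\otimes V_2$, with $C=\End V_1$ and $\g\subset gl(V_1)+gl(V_2)$.

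Suppose that $\dim V_2\geq2$, and view $V$ as a space of matrices. For a fixed element $y$ of $W$ write $D(x,y)z=a(x)z+zb(x)$, so that $a(x)x+xb(x)=0$. The $(i,j)$ entry of this equation is a linear syzygy among the variables in row $i$ and column $j$ of $x$, hence a combination of Koszul syzygies. Varying $i$ and $j$, we see that $a_{ir}$, $r\neq i$, involves only row $i$, and that $b_{sj}$, $s\neq j$, involves only column $j$. Moreover, the coefficient of $x_{is}$ in $a_{ir}$ is opposite to that of $x_{rj}$ in $b_{sj}$. Denote it by $y_{sr}$. Subtracting $(xy,-yx)$ makes $a$ and $b$ diagonal, and then $a_{ii}+b_{jj}=0$. So $W$ is a submodule of $V^*$, with the product of Example \ref{excl}. As $V^*$ is irreducible, the pair is $M(k,l)$.

We may therefore assume that every ideal not contained in $Z$ is irreducible on $V$ and on $W$. Choose $I\supset Z$ such that $I/Z$ is a minimal ideal of $\g/Z$. If $I=\g$, then $I/Z$ is simple and we are done.

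Let $I\neq\g$. The space $\g/I$ is a quotient of $V\otimes W$ on which $I$ acts trivially. So $I$ is the kernel of a linear function $\tau$, and $\langle x,y\rangle=B_\tau(x,y)$ is a non-degenerate invariant pairing. The expression $\langle D(x,y)z,w\rangle$ is skew-symmetric in $x,z$ and in $y,w$. Hence
$$(a,D(z,w))=\langle az,w\rangle$$
defines a non-degenerate invariant symmetric form on $\g$. It follows that $\mathrm{id}\in\g$ and $\tau=(\mathrm{id},\cdot)$, and that the form is non-degenerate on $I/Z$.

For $u\in V$, the space $D(u,W)$ is the orthogonal complement of the annihilator of $u$, and it lies in this annihilator. So $\dim\g u\leq\frac12\dim\g$. Since $D(u,w)V\subset\g u$ and $V=\g V$, we obtain
\begin{equation}\label{dimV}
\dim V\leq\tfrac12(\dim\g)^2 .
\end{equation}
If $I/Z$ is abelian, then $I$ is a Heisenberg algebra of dimension $2r+1$ and $\dim V=p^r$. This contradicts (\ref{dimV}). So $I/Z=S\otimes\mathcal O$, where $S$ is simple and $\mathcal O$ is a truncated polynomial algebra in $k\geq 0$ variables \cite{Bl}.

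Let $\n$ be a nilpotent subalgebra of $I$ containing $Z$. Irreducible modules over its $p$-envelope are induced from one-dimensional ones \cite{WK}. So $\n$ has a subalgebra $\q\supset Z$, of codimension at most $\log_p\dim V$, with a common eigenvector. Extend the eigenvalue to a linear function $(t,\cdot)$ on $\g$. Then $\tau(t)=1$ and $([t,\q],\q)=0$. Therefore
\begin{equation}\label{rankt}
\mathrm{rank}\,(\ad t\,|\,I/Z)\leq2\dim I/\n+4\log_p\dim\g .
\end{equation}

We also use the following remark. Suppose that a derivation of a truncated polynomial algebra maps some non-unit $a$ to a unit. Then any operator on a free module $M$ that satisfies the Leibniz rule with respect to it is injective on $aM$.

If $k>0$, take for $\n/Z$ the radical of $S\otimes\mathcal O$. By the minimality of $I/Z$, the remark applies to $t$. So the left side of (\ref{rankt}) is at least $(p-1)p^{k-1}\dim S$, while $\dim I/\n=\dim S$. This is impossible. Thus $k=0$. An element that centralizes $I/Z$ commutes with $[I,I]$, which is irreducible. So $\g/Z\subset\Der S$.

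Finally let $S$ be of Cartan type. If $|n|=1$, then $\g/Z\subset\D$ by (C4). Let $|n|\geq2$, and let $\n/Z$ consist of the fields in $S$ that vanish to second order. Then $\dim I/\n\leq m+m^2$. Suppose that the derivation of $A$ inducing $t$ maps some $a\in\m$ to a unit. Then $\ad t$ is injective on $S\cap a\D$. This space contains the fields with generating function $f\in a^2A$, up to one linear condition on $f$. (In the Witt and special cases use the fields $f\partial_1$ and $\nabla(f\,dx_3\wedge\dots\wedge dx_m)$.) So its dimension is at least
$$(1-2p^{-1}-p^{-2})\,p^{|n|}-2>\tfrac12p^{|n|}.$$
This contradicts (\ref{rankt}), because $m\leq|n|$ and $\dim\g\leq mp^{|n|}+2$. Thus $t$ preserves $\m$, and so it lies in $\D$ by (C4).
\bx

\begin{proposition}\label{classical}
If $S$ is classical, then the pair is $M(1,l)$, $Sym(k)$ or $Sp(2k)$, up to interchange of the two spaces.
\end{proposition}

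\pf Let $G$ be the simply connected group of the type of $S$, with Lie algebra $\s$, root system $\Phi$ and highest root $\theta$. Normalize $|\theta|^2=2$. The algebra $[I,I]$ is a quotient of $\s$, and $\Der S$ is the Lie algebra of the adjoint group.

Choose a Borel subalgebra whose nilradical $\n$ is annihilated by the $p$-character of $V$, and let $u\neq0$ be killed by $\n$. The non-zero $\n$-module $D(u,W)$ contains an element of $\F e_\theta+Z$. As this element kills $u$, we get $e_\theta=D(u,w)$ for some $w$. Hence $e_\theta V\subset\g u$, and
$$e_\theta^3V\subset(\ad e_\theta)^2(\g)\,u=0 .$$
For a root vector $e$ we have $(\ad e)^4=0$. Since $p>9$, it follows that $(\exp(t\,\ad e)x)^3$ is a linear combination of the elements $(\ad e)^j(x^3)$. So all $G$-conjugates of $e_\theta$ have cube zero on $V$. They span $\s$, whence $V$ is a restricted module. The same holds for $W$.

Thus $V$ and $W$ are irreducible $G$-modules with restricted highest weights \cite[II.3.15]{Ja}. They have the same sets of weights as in characteristic $0$ \cite{Pr}. Let $u\in V$ have the highest weight $\lambda$, and let $w\in W$ have the lowest weight $-\mu$. The algebra $\g$ lies in the Lie algebra $\h$ of the group generated in $GL(V)$ by $G$ and the scalars.

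The vector $u\otimes w$ generates the $\s$-module $V\otimes W$. So the weights of the $G$-module $\Hom_\s(V\otimes W,\h)$ differ from each other by differences of weights of $\h$. They are also divisible by $p$. Hence there is only one weight, and the module is trivial. Therefore $D$ is $G$-equivariant, and it is determined by $x=D(u,w)\neq0$, which has weight $\lambda-\mu$. If $z\in V$ has weight $\nu$, then $xz=-D(z,w)u$. So
\begin{equation}\label{star}
xz\neq0\quad\mbox{implies}\quad\nu-\mu\in\Phi\cup\{0\}.
\end{equation}

{\em Case $\lambda\neq\mu$.} Then $\alpha=\lambda-\mu$ is a root, and we may assume $x=e_\alpha$. Interchanging $V$ and $W$ if necessary, let $\alpha>0$. Since $\lambda$ is restricted and $p>3$, the vector $e_\alpha$ does not kill an extremal vector of weight $\nu$ with $(\nu,\alpha)<0$. So $\nu-\mu\in\Phi\cup\{0\}$ for all such $\nu$. Taking $\nu=s_\alpha\lambda$ gives $(\mu,\alpha)=0$. Recall that $\mu\neq0$, so $|\mu|^2\geq\frac12$.

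If the Weyl group contains $-1$, then $\nu=-\lambda$ gives $4|\mu|^2+|\alpha|^2\leq2$, which is false. For the types $D$ and $E$, the stabilizer of $\alpha$ in the Weyl group has no non-zero fixed vector in $\alpha^\perp$. The average of $|\nu-\mu|^2$ over the orbit of $\nu=\mu-\alpha$ under this stabilizer is then $2|\mu|^2+2>2$, again a contradiction.

So $G=SL_k$, $k\geq3$, and $\alpha=\epsilon_i-\epsilon_j$ with $i<j$. Normalize $\mu_i=\dots=\mu_j=0$. By duality we may assume $i>1$. Then $\lambda_1=\mu_1\geq1$ and $\lambda_k\leq-1$. A permutation $\nu$ of $\lambda$ with $\nu_1=\lambda_k$ and $\nu_j=\lambda_1$ has $\nu_1-\mu_1\leq-2$, so it cannot satisfy $\nu_i<\nu_j$. Hence $\lambda_1=\dots=\lambda_{k-1}$. This means that $\lambda=(1,\dots,1,-1)$ and $\mu=(1,\dots,1,0,0)$, and the pair is $Sym(k)$.

{\em Case $\lambda=\mu$.} Now $x$ lies in the Cartan subalgebra, $\lambda(x)=0$, and $\beta(x)=0$ whenever $(\lambda,\beta)=0$. Let $\beta>0$ be a root with $\beta(x)\neq0$. By (\ref{star}), $\lambda-2\beta$ is not a weight. So
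\begin{equation}\label{one}
\beta>0,\ \beta(x)\neq0\quad\mbox{implies}\quad\langle\lambda,\beta^\vee\rangle=1 .
\end{equation}
Choose a simple root $\alpha$ with $\alpha(x)\neq0$. Suppose that $(\lambda,\alpha')\neq0$ for another simple root $\alpha'$, and take $\alpha'$ nearest to $\alpha$. Let $\gamma$ be the sum of the simple roots on the path joining them. By (\ref{one}), $\gamma(x)=0$, so $\alpha'(x)\neq0$. By symmetry we may assume that $\alpha$ is long in the subsystem spanned by the path. Then $\gamma+\alpha$ is not a root, while $\lambda-\alpha-\gamma$ is a weight that does not vanish on $x$. This contradicts (\ref{star}).

So $\lambda$ is the fundamental weight attached to $\alpha$, and $x$ is unique up to a factor. Call the coefficient of $\alpha$ in $\lambda-\nu$ the level of the weight $\nu$. If no weight has level $2$, then, up to a factor, $x$ is a scalar plus the projection onto $\F u$. The conjugates of this projection span $\End V$. So $G=SL(V)$, and the pair is $M(1,l)$.

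Otherwise, by (\ref{star}), $\alpha$ has coefficient $2$ in some root. By (\ref{one}), every such root has squared length $2|\alpha|^2$. This leaves the standard module of $C_k$ and the spin module of $B_k$. For $k\geq3$ the spin module has a weight of level $3$, which violates (\ref{star}). So the pair is $Sp(2k)$.
\bx

For the rest of this section $S$ is of Cartan type. Then $\g$ acts on $A$ with kernel $Z$, and we use the notation of Sections 2 and 3. Let $\g_{(j)}$ consist of the elements whose vector field vanishes to order $j+1$. Thus $\g_{(0)}=\p$ and $[\g_{(i)},\g_{(j)}]\subset\g_{(i+j)}$. Let $s$ be the largest index with $\g_{(s)}\neq Z$. By (C2), and since $p\geq11$,
\begin{equation}\label{long}
[\g_{(4)},\g_{(4)}]\not\subset Z,\qquad\mbox{and in particular }s\geq8 .
\end{equation}

The image of $\p$ in $gl(T)$ contains $gl(T)$, $sl(T)$ or $sp(T)$ in the Witt, special and Hamiltonian cases respectively. In the contact case let $T_1=\ker\theta$ be the contact hyperplane. The image then contains $sp(T_1)$, $\Hom(T/T_1,T_1)$, and an element with eigenvalues $1$ on $T_1$ and $2$ on $T/T_1$. The following properties result.
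\begin{itemize}
\item[(T1)] Outside the contact case, the $\p$-module $S^3(T)$ is irreducible.
\item[(T2)] In the contact case, every non-zero submodule of $S^3(T)$ contains $S^3(T_1)$, and every proper submodule vanishes at $\theta$.
\item[(T3)] In all cases $S^2(T)$ and $S^3(T)$ have no non-zero $\p$-invariants.
\end{itemize}

For a $\p$-submodule $M_0$ of $M=V^*$, put $M_k=U_k(\g)M_0$.

\begin{lemma}\label{jets}
(a) The action of $\g$ on $A$ is thin.

(b) If $M_0$ is irreducible of dimension at most $2$, then $M_3\neq M_2$. If $V$ is a submodule of a line bundle, then it has all $3$-jets. The same holds for $W$.
\end{lemma}

\pf Let $J(M_0)$ be the $\p$-submodule of those $F\in S^3(T)$ that map $M_0$ into $M_2$. By Lemma \ref{capelli} it contains the image of $J$. If $J(M_0)=S^3(T)$, then $M=M_2$. In that case,
\begin{equation}\label{kill}
\mbox{if $y\in\g$ is scalar on $M_0$, and $[y,\g]$ and $[[y,\g],\g]$ kill $M_0$, then $y\in Z$.}
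\end{equation}

{\em Step 1: $\mathcal X\neq0$.} Suppose that $\mathcal X=0$. By (T1) and (T2), $J$ maps onto $S^3(T)$, so (\ref{kill}) applies to every $M_0\neq0$.

Let $y\in\g_{(s-1)}$ and $\delta=\ad y$. Then $\delta^2(a)=\xi(a)\,\mathrm{id}$ for some $\xi\in\g^*$. On $M$ we have $0=\delta^6(q_F)=90F(\xi)$ for all $F\in J$. So $\xi\in\mathcal X$, that is, $\delta^2=0$. It follows that $[y,\g]$ is abelian. Let $\chi$ be an eigenvalue of $[y,\g]$ on $M$. From $\delta^3(q_F)=0$ we get $6F(\chi\circ\delta)=0$, whence $\chi\circ\delta=0$. So all the operators $[y,a]$ are nilpotent.

For $b\in\g_{(s-2)}$, the element $[[y,a],b]=[y,[a,b]]$ is both scalar and nilpotent, hence zero. Thus the ideal $[\g_{(s-1)},\g]$ of $\p$ is spanned by commuting nilpotent operators. It kills any irreducible $M_0$. Now any $y\in\g_{(s)}\setminus Z$ contradicts (\ref{kill}).

{\em Step 2: the ideal $\N=[\g_{(2)},\g_{(2)}]$ of $\p$ kills some irreducible $M_0$.} Let $0\neq\xi\in\mathcal X$. Suppose that $\xi$ is not invariant under $\g_{(2)}$. Take the largest $k$ for which some $a\in\g_{(k)}$ has $\xi\circ\ad a\neq0$, and put $\delta=\ad a$. By the maximality of $k$, the function $\xi\delta^2$ vanishes on $\g_{(1)}$. Hence $\xi\delta^3=0$. Let $r\in\{1,2\}$ be maximal with $\xi\delta^r\neq0$. For $F\in J$ we have
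$$0=(\delta^{3r}F)(\xi)=\frac{(3r)!}{(r!)^3}\,F(\xi\delta^r).$$
So $\xi\delta^r\in\mathcal X$. As $\g_{(2)}$ acts nilpotently on $\g^*$, after finitely many such steps we reach a non-zero invariant $\xi\in\mathcal X$.

The functions $B_\xi(\cdot,y)$ then form a $\g_{(2)}$-submodule of $M$ of dimension $1$ or $2$. It contains an eigenvector, because $\g_{(2)}$ is nilpotent and $p>2$. So $\N$ has a non-zero kernel in $M$, and this kernel is a $\p$-submodule. For the same reason $\N$ kills every irreducible $M_0$ of dimension at most $2$.

{\em Step 3.} Let $\N M_0=0$, and take $y\in[\g_{(4)},\g_{(4)}]\setminus Z$ by (\ref{long}). Then $y$, $[y,\g]$ and $[[y,\g],\g]$ all lie in $\N$. By (\ref{kill}), $J(M_0)\neq S^3(T)$, that is, $M_3\neq M_2$. Outside the contact case (T1) now gives $J(M_0)=0$. This proves (a). For $\dim M_0=1$ it says that $S^3(T)$ embeds in $M_3/M_2$, which is the assertion on jets.

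{\em Step 4: the contact case.} By Step 3 and (T2), $\theta\in\mathcal X$. The line $\F\theta$ is $\p$-stable, so there is an irreducible $M_0$ of dimension at most $2$. It remains to show that $J(M_0)=0$ for every such $M_0$.

Use generating functions, with $x_1,x_2$ conjugate coordinates. Lift $y_j=x_1^{(j)}$, $1\leq j\leq5$, and the basis $1,x_1,x_2,\dots$ of $T$ to weight vectors in $\g$ for the toral element $x_1x_2$. Then $y_j$ has weight $j$, up to a common sign. For a suitable sign of $z=\pm x_2$ and for $j\geq 2$, we have $[z,y_j]=y_{j-1}$, and the other basis elements commute with $y_j$. No central terms appear, since the weights involved are non-zero.

The elements $y_3,y_4,y_5$ lie in the radical of $\p$, which acts on $M_0$ by scalars. They are commutators in $\p$, so they kill $M_0$. On the other hand $y_1M_0\neq0$, since otherwise $M_0$ would be $I$-stable by (C1). Let $j\in\{1,2\}$ be maximal with $y_jM_0\neq0$. Then $y_{j+3}M_2=0$, while $y_{j+3}z^3v=-y_jv$ for $v\in M_0$. So $z^3\notin J(M_0)$, and $J(M_0)=0$ by (T2).
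\bx

\begin{lemma}\label{closure}
If $V$ is a submodule of a line bundle, then $\sigma$ is a cross product.
\end{lemma}

\pf By Lemma \ref{jets} we may apply Lemma \ref{rankone}. Assume that (i) or (ii) holds. In case (ii), $W$ also has all $3$-jets, and by Remark \ref{swap} we may assume $c\neq0,\frac12$. We shall show that $V$ is imprimitive.

Filter $V$ by the order of vanishing, and let $B=\gr V\subset\gr A=\mathcal O(m;n)$. Let $\gr_j\g$ be the space of operators of degree $j$ on $B$ induced by elements of $\g$. It is zero for $j<-1$. The space $B$ is stable under all $\partial_i$, and contains all polynomials of degree at most $3$. In case (ii) write $\{\cdot,\cdot\}_0$ for the Poisson bracket defined by $\Lambda(0)$.

{\em Multiplication by any linear form $q$ is a polynomial in elements of $\gr_{\leq2}\g$.} If $c=1$, then the leading term of $D(x,\psi)-D(x\psi,1)$, with $x$ quadratic and $\psi$ linear, is the multiplication by $\{x,\psi\}_0$. These elements span all linear forms.

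In the other cases the leading terms of the operators $D(x,y)$ have the form $X+\lambda\,\dv X$. Here $\lambda=-1$ in case (i), and $\lambda=c/(1-c)$ in case (ii), so $\lambda\neq0,1$. Moreover $\gr\,\g$ contains
$$e_k=q^{k+1}\partial+\lambda(k+1)q^k\qquad(-1\leq k\leq2),$$
where $\partial$ is a constant field with $\partial q=1$. This is clear in case (i). In case (ii) let $q'$ be conjugate to $q$. For $k=1,2$ combine the fields (\ref{PX}) for $(f,\psi)=(q',q^{k+1})$ and $(q^kq',q)$. For $k=0$ use $(q',q)$ and $(qq',1)$, and for $k=-1$ use $(q',1)$. The claim now follows from the identity
$$e_1e_0-e_2e_{-1}-e_1=2\lambda(\lambda-1)\,q .$$

{\em Multiplication by $b\in B_j$ is a polynomial in linear forms and elements of $\gr_{\leq j}\g$.} Denote leading terms again by $D$. In case (i),
$$D(qb,\partial)-qD(b,\partial)=-b .$$
In case (ii), with $\{q,q'\}_0=1$,
$$D(qb,q')-qD(b,q')-q'\big(D(qb,1)-qD(b,1)\big)=cb .$$
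So $B$ is a subalgebra. It has no non-trivial ideals stable under the $\partial_i$. Hence it is a truncated polynomial algebra, and $\dim V=p^N$, where $N=\dim B_+/B_+^2$.

Let $e\in V^*$ be the evaluation at $0$, and let $\hat\q\neq\hat\g$ be the stabilizer of $\F e$ in $\hat\g$. For $t\in\hat\g\setminus\hat\q$, let $r\geq1$ be the largest order on which $e\circ t$ is non-zero, and let $\pi\in B_r^*$ be the induced function. Since $[t,\g]\subset\g$, the operator $t$ lowers the order by at most $r$. So it induces an operator $P$ of degree $-r$ on $B$, with $\pi=e\circ P$. For the same reason $P$ commutes with $\gr_j\g$ for $j\leq r-2$.

If $r=2$ or $3$, then $\pi$ is a $\p$-invariant in $S^r(T)$, contrary to (T3). If $r\geq4$, then $P$ commutes with multiplication by $B_j$ for $j\leq r-2$, so $\pi$ vanishes on $B_+^2$. This is trivially true for $r=1$ as well. Consequently $\dim\hat\g/\hat\q\leq N$. The module coinduced from $\hat\q$ in which $V$ embeds thus has dimension at most $p^N=\dim V$. So $V$ is coinduced, hence imprimitive. This is a contradiction.
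\bx

\begin{proposition}\label{cartan}
If $S$ is of Cartan type, then the pair is some $SHO(3|3;\L_1,\L_2)$.
\end{proposition}

\pf We first show that $\sigma$ is a cross product. Suppose not, and put $E=V/K_V$, $E'=W/K_W$. By (A3) and Lemma \ref{closure}, neither $E$ nor $E'$ has a one-dimensional $\hat\p$-quotient.

By Lemma \ref{jets}(a), $T^*$ is a space of bilinear forms of rank at most $2$ on $E\times E'$. By Atkinson's theorem \cite{At}, such a space, if it has no common kernels, is of one of three kinds. It is the space of skew-symmetric $3\times3$ matrices; or one of $E$, $E'$ has dimension at most $2$; or all its forms vanish on $H\times H'$ for some hyperplanes $H\subset E$, $H'\subset E'$. The first kind has been excluded.

Suppose that $\dim E,\dim E'\geq3$, so that $\sigma(H,H')=0$. For $t\in\hat\p$, $x\in H$ and $y\in H'$ we have $\sigma(tx,y)=-\sigma(x,ty)$. If $tx\notin H$, the left side is injective in $y$, whereas the right side has rank at most $1$ in $y$. This is impossible, so $H$ is $\hat\p$-stable, a contradiction.

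We may therefore assume that $E$ is irreducible of dimension $2$. Then the image of $\p$ in $gl(E)$ contains $sl(E)$. So either $m=2$, or $m=3$ and $S$ is contact. In both cases the radical of $\p$ acts on $E$ by scalars. An element $x\in K_V$ defines a map $a:T\to E$ by $u\mapsto ux$, and an element $y\in W$ defines $\beta=\sigma(\cdot,y):E\to T$. The element $D(x,y)\in\p$ acts on $E$ as $-a\beta$ and on $T$ as $-\beta a$. Some $a$ is non-zero, since $K_V$ is not a $\g$-submodule.

In the contact case the functions $\theta\beta$ fill $E^*$, and each $\beta a$ preserves $T_1$. So $a(T_1)=0$. Then $D(x,y)$ is zero on $T_1$, and therefore lies in the radical of $\p$. But $a\beta$ has rank $1$ for suitable $a$ and $\beta$, a contradiction.

If $m=2$, identify $E$ with $T$ so that the two actions of $\p$ differ by scalars. Comparing traces gives $a\beta=\beta a$. As $E'$ has no one-dimensional quotient, the $\beta$ fill $sl(T)$. So every $a$ is scalar. A symmetric bilinear map $T\times T\to E$ whose contractions are all scalar is zero. This means that $M_2=M_1$ for $M_0=E^*$, contrary to Lemma \ref{jets}(b).

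Thus $\sigma$ is a cross product, and Lemma \ref{cross} applies. The algebra $S$ consists of divergence free fields in three variables, so it is special. Its divergence agrees with the one of Lemma \ref{cross}, because both vanish on $S$ and $AS=\D$. By (C3), $S$ contains all exact fields $\nabla\eta$. So $V$ contains $\nabla(\nabla(\eta\wedge x))$ for all $\eta$ and all $x\in V$. Hence $V=\nabla\L_1^0$, and likewise $W=\nabla\L_2^0$.
\bx

\section{Lie superalgebras with decomposable odd part}

\begin{corollary}
Let $p>7$, and let $L$ be a finite-dimensional simple Lie superalgebra over $\F$ whose odd part is a direct sum of two non-zero $L_{\bar0}$-submodules. Then $L$ is the Lie superalgebra of one of the pairs in Theorem \ref{main}. Conversely, all these Lie superalgebras are simple.
\end{corollary}

\pf We argue as in characteristic $0$ (cf.\ \cite{K}). Let $L_{\bar1}=V\oplus W$. For $x,z\in V$ and $y\in W$,
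$$[[x,z],y]=-[[x,y],z]-[[z,y],x]\in V\cap W=0 .$$
It follows that $[V,V]+[[V,V],V]$ is an ideal of $L$ that does not contain $W$. So $[V,V]=0$, and likewise $[W,W]=0$. By simplicity, $L_{\bar0}=[V,W]$ and it acts faithfully on $L_{\bar1}$. Thus $L$ is the Lie superalgebra of the pair $(V,W)$, and we apply Proposition \ref{tkk} and Theorem \ref{main}.
\bx

These superalgebras are modular analogues of the classical superalgebras $psl(k,l)$, $P(k)$ and $osp(2,2k)$, and of the following superalgebras of vector fields, together with their twisted forms:
$$W(m,1),\quad S(m,1),\quad H(2k,2),\quad K(2k+1,2),\quad SKO(2,3;\beta),\quad S(1,2),\quad SHO(3,3).$$

\begin{remark}\em
The correspondence of \cite{CK} between $N=6$ $3$-algebras and graded conjugations is valid over $\F$. So every finite-dimensional $N=6$ $3$-algebra over $\F$ that is simple in the sense of \cite{CK} is given by a graded conjugation of one of these superalgebras.
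\end{remark}

\begin{remark}\em
We have not determined which choices of the data $\kappa$, $(\Lambda,\Gamma)$ and $\L_i$ give isomorphic pairs. The assumption $p>7$ is used in (\ref{long}) for the Witt algebra of dimension $p$, in Lemma \ref{reduction} and in Proposition \ref{classical}. The characteristics $p\leq7$ are not treated here.
\end{remark}

\end{document}
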